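\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\Aq}{\mathfrak{A}_{q}}
\newcommand{\Fq}{\mathcal{F}_{q}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ot}{\mathbin{\widehat{\otimes}}}

\begin{document}
\title[Absolute localizations]{Absolute localizations in the formal geometry
of a quantum plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of A. Dosi's theorem that the Fr\'echet algebras of the
formal geometry of a contractive quantum plane are Taylor localizations. The
proof consists of a division with remainder and a split Mayer--Vietoris
sequence. It also shows that these localizations are absolute, and that the
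Runge assumption on the $q$-open set can be dropped.
\end{abstract}
\maketitle

\section{Introduction}

A homomorphism from an algebra $R$ to a Fr\'echet algebra $D$ is a
localization if the homology of $D$-bimodules can be computed over $R$. J. L.
Taylor \cite{Tay} based his approach to the functional calculus of several
operators on this notion, the model example being the passage from
polynomials to holomorphic functions on a domain of holomorphy. Its algebraic
counterpart is the notion of a homological epimorphism \cite{GL}; see
\cite{AP} for the history. Noncommutative examples usually take some work.
O. Yu. Aristov \cite{Ar} proved that the Arens--Michael envelope of the
enveloping algebra of a finite dimensional solvable Lie algebra is a
localization, and A. Yu. Pirkovskii \cite{Pir} proved that the Arens--Michael
envelope of the quantum plane
\[
\Aq=\CC\langle x,y\rangle/(yx-qxy)
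\]
is an absolute localization.

For $0<|q|<1$, A. Dosi constructed a sheaf $\Fq$ of Fr\'echet algebras on the
character space $\CC_{xy}$ of $\Aq$, which is the union of the two coordinate
axes. Its sections over a $q$-open set $U=U_{x}\cup U_{y}$ form the fibered
product
\[
\Fq(U)=\Oo(U_{x})[[y]]\underset{\CC_{q}[[x,y]]}{\times}[[x]]\Oo(U_{y}).
\]
The main theorem of \cite{Dosi} (Theorem 6.1 there) asserts that the three
algebras on the right are localizations of $\Aq$, and that so is $\Fq(U)$
when $U_{x}$ and $U_{y}$ are Runge sets. A functional calculus for this
geometry is developed in \cite{Dosi2}.

The proof in \cite{Dosi}, the only one known to us, treats the first three
algebras by a lemma of Aristov and Dosi on triangular complexes. The difficult
case is $\Fq(U)$. A decomposition theorem for $\Fq$ puts the Koszul complex in
triangular form, but the diagonal complexes are not exact. Their cohomology is
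calculated, an induction shows that the last differential has closed range,
and Runge approximation identifies that range.

In this paper we prove that all four algebras are absolute localizations of
$\Aq$ for every $q$-open set $U$ (Theorem \ref{thMain}). The idea is to let
the two arguments of the Koszul complex $K(N,M)$ vary independently. Suppose
that one of the generators is a formal variable for $M$, and that in $N$ one
can divide by this generator with remainder. A geometric series shows that, up
to a contractible summand, $K(N,M)$ involves only the remainders (Section
\ref{secDiv}). This settles the first three algebras. It also shows that,
against a module living on one axis, the algebra of the other axis can be
replaced by $\CC_{q}[[x,y]]$ (Section \ref{secLoc}). Hence the mixed terms
cancel in the Mayer--Vietoris sequence of $\Fq(U)$, and the theorem follows
(Section \ref{secF}). No decomposition theorem, triangular lemma, diagonal
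cohomology, closed range argument or approximation is needed. Section
\ref{secJS} contains an application to joint spectra.

The tools are classical. The division argument is the usual proof of the
formal Weierstrass division theorem \cite[IV.9]{Lang}. Mayer--Vietoris
arguments for fibered products of rings go back to Milnor \cite{Mil} (see also
\cite{CX}), and the comparison with a completion is in the spirit of formal
gluing \cite{BL}. From \cite{Dosi} we take the definitions, the form of the
Koszul differentials, and the idea of reducing the first three algebras to a
divided difference in one variable. None of the results of \cite{Dosi} is
used in our proofs.

\section{Preliminaries}

Algebras and modules are complex and unital. We write $\ot$ for the completed
projective tensor product and $\mathcal{L}(Z,X)$ for the space of continuous
linear maps from $Z$ to $X$. The number $q\neq0$ is fixed; the inequality
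$|q|<1$ will not be needed. A \emph{module}, without further qualification,
is a Fr\'echet space on which $\Aq$ acts by continuous operators.

\subsection{Admissible complexes\label{subAd}}

We consider bounded cochain complexes of Fr\'echet spaces. Such a complex $X$
is \emph{admissible} if it splits, that is, if each
$d^{n-1}:X^{n-1}\rightarrow\ker d^{n}$ has a continuous linear right inverse.
Equivalently, $\mathcal{L}(Z,X)$ is exact for every Fr\'echet space $Z$ (take
$Z=\ker d^{n}$ to obtain the right inverse).

Call a morphism of complexes $X\rightarrow Y$ an \emph{equivalence} if
$\mathcal{L}(Z,X)\rightarrow\mathcal{L}(Z,Y)$ induces isomorphisms in
cohomology for every Fr\'echet space $Z$. An example is the inclusion of a
direct summand with an admissible complement. If two of $\varphi$, $\psi$,
$\psi\varphi$ are equivalences, then so is the third. A short exact sequence
of complexes that splits in each degree stays exact under
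$\mathcal{L}(Z,\cdot)$, and the resulting long exact sequence gives two rules.

\begin{itemize}
\item[(E1)] Let
$0\rightarrow W\rightarrow X\oplus Y\xrightarrow{\varphi-\psi}V\rightarrow0$
be such a sequence. If $\varphi:X\rightarrow V$ is an equivalence, then so is
$W\rightarrow Y$. Indeed, the long exact sequence identifies the cohomology of
$\mathcal{L}(Z,W)$ with the graph of $\varphi_{\ast}^{-1}\psi_{\ast}$.

\item[(E2)] If two of the three components of a morphism between such
sequences are equivalences, then so is the third. This is the five lemma.
\end{itemize}

\subsection{The Koszul complex and localizations\label{subK}}

Let $N$ be a right module, $M$ a left module, and $E=N\ot M$. For
$t\in\{x,y\}$ define operators on $E$ by
\[
t_{1}(a\otimes m)=at\otimes m,\qquad t_{2}(a\otimes m)=a\otimes tm.
\]
Operators with different indices commute, $x_{1}y_{1}=qy_{1}x_{1}$, and
$y_{2}x_{2}=qx_{2}y_{2}$. So we have a complex $K(N,M)$ in degrees $0,1,2$,
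functorial in $N$ and $M$:
\begin{equation}
\begin{gathered}
0\rightarrow E\xrightarrow{d^{0}}E\oplus E\xrightarrow{d^{1}}E\rightarrow0,\\
d^{0}=\begin{bmatrix}y_{1}-qy_{2}\\ x_{2}-qx_{1}\end{bmatrix},\qquad
d^{1}=\begin{bmatrix}x_{2}-x_{1}& y_{2}-y_{1}\end{bmatrix}.
\end{gathered}\label{Kos}
\end{equation}
For $N=M=\Aq$, with the algebraic tensor product, these formulas give the
Koszul resolution of $\Aq$ by free bimodules, augmented by multiplication
\cite{Takh,Wam}.

Let $R$ be a Fr\'echet algebra, or $\Aq$ with its finest locally convex
topology. A continuous homomorphism from $R$ to a Fr\'echet algebra $D$ is a
\emph{localization} if it induces isomorphisms
$H_{n}(R,M)\rightarrow H_{n}(D,M)$, $n\geq0$, for all Fr\'echet $D$-bimodules
$M$. It is an \emph{absolute localization} if extension of scalars on both
sides turns an admissible projective bimodule resolution of $R$ into an
admissible resolution of $D$ \cite{Tay}. An absolute localization is a
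localization, since $H_{\ast}(R,M)$ and $H_{\ast}(D,M)$ are then computed by
the same complex.

Extension of scalars turns the Koszul resolution of $\Aq$ into $K(D,D)$.
Therefore $\Aq\rightarrow D$ is an absolute localization if and only if the
multiplication
\[
\pi:K(D,D)\rightarrow D
\]
is an equivalence, where $D$ is regarded as a complex concentrated in degree
$2$.

\section{The division with remainder in the Koszul complex\label{secDiv}}

In this section we reduce $K(N,M)$ to a complex with two terms. Let $t$ be one
of the generators $x,y$, and let $s$ be the other one.

\begin{definition}
A left module $M$ is $t$\emph{-adic} if every continuous seminorm on $M$
vanishes on $t^{n}M$ for some $n$. A closed subspace $N_{0}$ of a right module
$N$ is a \emph{space of $t$-remainders} if $N_{0}s\subseteq N_{0}$ and every
$a\in N$ has a unique expression
\[
a=a_{0}+r(a)t,\qquad a_{0}\in N_{0},\quad r(a)\in N.
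\]
\end{definition}

Fix such $M$, $N$ and $N_{0}$. By the Open Mapping Theorem,
$a\mapsto(a_{0},r(a))$ is a topological isomorphism of $N$ onto
$N_{0}\oplus N$. Hence the operator $r_{1}=r\otimes1$ on $E=N\ot M$ is
continuous, $r_{1}t_{1}=1$, and the kernel of $r_{1}$ is $E_{0}=N_{0}\ot M$.

\begin{lemma}
\label{lemDiv}For every $c\in\CC$ the map
\[
E_{0}\oplus E\rightarrow E,\qquad(e_{0},e)\mapsto e_{0}+(t_{1}-ct_{2})e,
\]
is a topological isomorphism.
\end{lemma}

\begin{proof}
We have $r_{1}(t_{1}-ct_{2})=1-w$, where $w=cr_{1}t_{2}$ and
\[
w^{n}(a\otimes m)=c^{n}r^{n}(a)\otimes t^{n}m.
\]
Since $M$ is $t$-adic, each of the seminorms $p\otimes p'$ defining the
topology of $E$ vanishes on $w^{n}E$ for all large $n$. So
$\sum_{n\geq0}w^{n}$ converges pointwise to a continuous inverse of $1-w$.
Then $(1-w)^{-1}r_{1}$ is a continuous left inverse of $t_{1}-ct_{2}$ with
kernel $E_{0}$, which proves the assertion.
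\end{proof}

Write the middle term of \eqref{Kos} as $E'\oplus E''$, where $d^{1}$ acts as
$s_{2}-s_{1}$ on the copy $E'$ of $E$, and as $t_{2}-t_{1}$ on the copy $E''$.
Since $N_{0}s\subseteq N_{0}$, the subspaces $E_{0}\subseteq E'$ in degree $1$
and $E_{0}\subseteq E$ in degree $2$ form a subcomplex
\[
L(N_{0},M):\qquad0\rightarrow N_{0}\ot M\xrightarrow{s_{2}-s_{1}}N_{0}\ot M
\rightarrow0.
\]

\begin{lemma}
\label{lemRed}The inclusion $L(N_{0},M)\rightarrow K(N,M)$ is an equivalence.
\end{lemma}

\begin{proof}
The $E'$-component of $d^{0}$ is $y_{1}-qy_{2}$ if $t=y$, and
$-q(x_{1}-q^{-1}x_{2})$ if $t=x$. Apply Lemma \ref{lemDiv} to this operator
and to $d^{1}|E''=-(t_{1}-t_{2})$. We find that $d^{0}$ and $d^{1}|E''$ are
topological isomorphisms onto their ranges, and that the terms of degrees $1$
and $2$ are the topological direct sums
\[
E'\oplus E''=E_{0}\oplus d^{0}E\oplus E'',\qquad E=E_{0}\oplus d^{1}E''.
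\]
Thus $K(N,M)$ is the direct sum of $L(N_{0},M)$ and the two admissible
complexes $E\xrightarrow{\sim}d^{0}E$ and $E''\xrightarrow{\sim}d^{1}E''$.
\end{proof}

\section{The localizations over the axes and the origin\label{secLoc}}

In this section we apply Lemma \ref{lemRed} twice: first with the remainders
in the formal variable, and then with the remainders in the holomorphic one.

\subsection{The formal power series algebras}

A nonempty open set $V\subseteq\CC$ is $q$\emph{-open} if $0\in V$ and
$qV\subseteq V$. A nonempty $q$-open subset $U=U_{x}\cup U_{y}$ of $\CC_{xy}$
consists of one such set on each axis. (The empty set carries the zero
algebra, for which there is nothing to prove, and we disregard it.) Fix $U$
and put
\[
A=\Oo(U_{x})[[y]],\qquad B=[[x]]\Oo(U_{y}),\qquad C=\CC_{q}[[x,y]].
\]
These Fr\'echet algebras consist of all formal series
$\sum_{k}f_{k}(x)y^{k}$, $\sum_{i}x^{i}g_{i}(y)$ and
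$\sum_{i,k}c_{ik}x^{i}y^{k}$, respectively, where $f_{k}\in\Oo(U_{x})$,
$g_{i}\in\Oo(U_{y})$ and $c_{ik}\in\CC$. They carry the product topologies,
and their multiplications are determined by
\[
yf(x)=f(qx)y,\qquad g(y)x=xg(qy),\qquad yx=qxy.
\]
Taylor expansion of the coefficients at $0$ gives continuous homomorphisms
$\alpha:A\rightarrow C$ and $\beta:B\rightarrow C$ that preserve $x$ and $y$.
A continuous seminorm on a product depends on finitely many coordinates.
Hence, as left modules, $A$ is $y$-adic, $B$ is $x$-adic, and $C$ is both.

\begin{proposition}
\label{propLoc}For $D=A,B,C$ the multiplication $\pi:K(D,D)\rightarrow D$ is
an equivalence.
\end{proposition}

\begin{proof}
Let first $D=P[[y]]$, where $P=\Oo(U_{x})$ or $P=\CC[[x]]$. Then $P$ is a
space of $y$-remainders in $D$. By Lemma \ref{lemRed}, it is enough to show
that $\pi:L(P,D)\rightarrow D$ is an equivalence. As $\ot$ commutes with
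products \cite[II.5.19]{Hel}, the augmented complex
$L(P,D)\rightarrow D\rightarrow0$ is the product, over the powers of $y$, of
copies of
\begin{equation}
0\rightarrow P\ot P\xrightarrow{x_{2}-x_{1}}P\ot P
\xrightarrow{h\mapsto h(x,x)}P\rightarrow0.\label{one}
\end{equation}
Here $P\ot P$ is $\Oo(U_{x}\times U_{x})$ or $\CC[[x_{1},x_{2}]]$. The
difference $h(x_{1},x_{2})-h(x_{1},x_{1})$ is uniquely divisible by
$x_{2}-x_{1}$, as one sees by expanding in powers of $x_{2}-x_{1}$ (near each
point of the diagonal, in the holomorphic case). The last map of \eqref{one}
has the continuous section $f\mapsto f(x_{1})$. So \eqref{one} is exact, and
it is admissible by the Open Mapping Theorem. A product of copies of an
admissible complex is admissible, which settles $A$ and $C$.

The case of $B$ follows by symmetry. The map
$\tau:\sum_{i}x^{i}g_{i}(y)\mapsto\sum_{i}g_{i}(x)y^{i}$ is a topological
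anti-isomorphism of $B$ onto the algebra $\Oo(U_{y})[[y]]$, which is of the
type just treated. The isomorphism $a\otimes b\mapsto\tau(b)\otimes\tau(a)$
exchanges $x_{1}$ with $y_{2}$, and $y_{1}$ with $x_{2}$. Therefore it
identifies the augmented complexes \eqref{Kos} of these two algebras, up to
the order of the middle summands and the sign of $d^{1}$.
\end{proof}

\subsection{The comparison of an axis with the origin}

The next assertion takes care of the interaction between the two axes.

\begin{proposition}
\label{propComp}Let $M$ be a left module. If $M$ is $x$-adic, then $\alpha$
induces an equivalence $K(A,M)\rightarrow K(C,M)$. If $M$ is $y$-adic, then
$\beta$ induces an equivalence $K(B,M)\rightarrow K(C,M)$.
\end{proposition}

\begin{proof}
Both in $A$ and in $C$ we have
\[
\Big(\sum_{k}h_{k}(x)y^{k}\Big)x=\sum_{k}q^{k}xh_{k}(x)y^{k},
\]
and every coefficient $f_{k}$ is uniquely the sum of a constant and an element
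$q^{k}xh_{k}(x)$. So the closed subalgebra $\CC[[y]]$ is a space of
$x$-remainders in both algebras, and $\alpha$ is the identity on it. By Lemma
\ref{lemRed}, the first arrow and the composite in
\[
L(\CC[[y]],M)\rightarrow K(A,M)\rightarrow K(C,M)
\]
are equivalences. Hence so is the second arrow.

In $B$ and $C$, right multiplication by $y$ multiplies each coefficient
$g_{i}(y)$ by $y$. So $\CC[[x]]$ is a space of $y$-remainders in both, $\beta$
is the identity on it, and the same argument applies.
\end{proof}

\section{The absolute localization property of $\Fq$\label{secF}}

In this section we glue the two axes and prove the main theorem.

\subsection{The Mayer--Vietoris sequence}

By definition, $F=\Fq(U)$ is the closed subalgebra
$\{(a,b):\alpha(a)=\beta(b)\}$ of $A\oplus B$, and $\Aq$ is mapped into it
diagonally. In particular, $A$, $B$ and $C$ are $F$-bimodules.

\begin{lemma}
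\label{lemMV}The following sequence of $F$-bimodules is admissible:
\begin{equation}
0\rightarrow F\rightarrow A\oplus B\xrightarrow{\alpha-\beta}C\rightarrow0.
\label{MV}
\end{equation}
\end{lemma}

\begin{proof}
We only need a continuous linear right inverse of $\alpha-\beta$. Cut a series
along the diagonal $i=k$:
\[
\sum_{i,k}c_{ik}x^{i}y^{k}\longmapsto
\Big(\sum_{k}\Big(\sum_{i\leq k}c_{ik}x^{i}\Big)y^{k},\;
-\sum_{i}x^{i}\Big(\sum_{k<i}c_{ik}y^{k}\Big)\Big).
\]
Each inner sum is a polynomial that depends on finitely many $c_{ik}$. So this
is a continuous map into $A\oplus B$, and it is a right inverse of
$\alpha-\beta$.
\end{proof}

\subsection{The main theorem}

We use \eqref{MV} once in each argument of the Koszul complex.

\begin{theorem}
\label{thMain}For every $q$-open set $U\subseteq\CC_{xy}$, the canonical
homomorphisms from $\Aq$ to
\[
\CC_{q}[[x,y]],\qquad\Oo(U_{x})[[y]],\qquad[[x]]\Oo(U_{y}),\qquad\Fq(U)
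\]
are absolute localizations. In particular, they are localizations.
\end{theorem}

\begin{proof}
By Subsection \ref{subK} and Proposition \ref{propLoc}, it remains to show
that $\pi:K(F,F)\rightarrow F$ is an equivalence. For every left module $M$,
Lemma \ref{lemMV} gives an exact sequence
\[
0\rightarrow K(F,M)\rightarrow K(A,M)\oplus K(B,M)\rightarrow K(C,M)
\rightarrow0
\]
that splits in each degree. By Proposition \ref{propComp} and (E1), the
morphism $K(F,M)\rightarrow K(B,M)$ is an equivalence if $M$ is $x$-adic, and
$K(F,M)\rightarrow K(A,M)$ is an equivalence if $M$ is $y$-adic. Recall that
$A$ is $y$-adic, $B$ is $x$-adic, and $C$ is both. Together with Propositions
\ref{propLoc} and \ref{propComp}, this shows that all of the following arrows
are equivalences:
\begin{align*}
&K(F,A)\rightarrow K(A,A)\xrightarrow{\pi}A,\\
&K(F,B)\rightarrow K(B,B)\xrightarrow{\pi}B,\\
&K(F,C)\rightarrow K(A,C)\rightarrow K(C,C)\xrightarrow{\pi}C.
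\end{align*}
The three composites are given by the left actions of $F$ on $A$, $B$ and $C$.
Hence they form the middle and right columns of the commutative diagram
\[
\begin{array}{ccccc}
0\rightarrow K(F,F)&\rightarrow&K(F,A)\oplus K(F,B)&\rightarrow&
K(F,C)\rightarrow0\\[2pt]
\phantom{0\rightarrow{}}\big\downarrow{\scriptstyle\pi}&&\big\downarrow&&
\big\downarrow\phantom{{}\rightarrow0}\\[2pt]
0\rightarrow F&\rightarrow&A\oplus B&\rightarrow&C\rightarrow0.
\end{array}
\]
Its rows are exact and split in each degree, again by Lemma \ref{lemMV}. By
(E2), the left column is an equivalence.
\end{proof}

The theorem covers, for example,
$U_{x}=U_{y}=\CC\setminus\{q^{-n}:n\geq0\}$ with $|q|<1$, which is $q$-open
but not Runge.

\begin{corollary}
Let $V\subseteq U$ be $q$-open subsets of $\CC_{xy}$. The natural
homomorphisms from $\Fq(U)$ to $A$, $B$, $C$ and $\Fq(V)$ are absolute
localizations.
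\end{corollary}

\begin{proof}
Let $D$ be one of these four algebras. By Theorem \ref{thMain}, $K(F,F)$ and
$K(D,D)$ are admissible free bimodule resolutions of $F$ and $D$. Extension of
scalars takes the first to the second.
\end{proof}

\section{An application to the Taylor spectrum\label{secJS}}

In this last section we remove the Runge assumption from the transversality
statements of \cite[Subsection 7.1 and Lemma 7.1]{Dosi}. For a right module
$N$ and a left module $X$, write $N\perp X$ if
$\operatorname{Tor}_{n}^{\Aq}(N,X)=0$ for all $n\geq0$, that is, if $K(N,X)$
is exact. The \emph{Taylor spectrum} $\sigma(X)$ consists of those
$\gamma\in\CC_{xy}$ for which $\CC(\gamma)\perp X$ fails, where $\CC(\gamma)$
is the one-dimensional module given by the character $\gamma$. The following
deduction is standard (compare \cite[Proposition 2.7]{Tay}).

\begin{proposition}
Let $U\subseteq\CC_{xy}$ be $q$-open, and let $X$ be a left module with
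$\Fq(U)\perp X$. Then $U\cap\sigma(X)=\varnothing$, and $\Fq(V)\perp X$ for
every $q$-open $V\subseteq U$.
\end{proposition}

\begin{proof}
Let $N$ be $\Fq(V)$, or $\CC(\gamma)$ with $\gamma\in U$. In both cases $N$ is
a nuclear Fr\'echet right $F$-module. By Theorem \ref{thMain},
$K(F,F)\rightarrow F\rightarrow0$ is a bounded admissible complex of free left
$F$-modules, so it splits as a complex of left $F$-modules. Applying
$N\ot_{F}(\cdot)$, we obtain an admissible complex of right modules
\[
0\rightarrow N\ot F\rightarrow(N\ot F)^{\oplus2}\rightarrow N\ot F
\rightarrow N\rightarrow0.
\]
The functor $K(\cdot,X)$ takes it to an exact sequence of four complexes. The
first three are sums of copies of $N\ot K(F,X)$, which is exact because
$K(F,X)$ is exact and $N$ is nuclear. Hence the fourth complex $K(N,X)$ is
exact as well.
\end{proof}

\end{document}
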